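\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Xb}{\overline X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{rems}[theo]{\sc Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Host's theorem for Cartan actions]{Host's theorem for Cartan actions on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

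\begin{abstract}
Let $a$ and $b$ be independent diagonal elements acting on a finite volume quotient of a semisimple Lie group whose simple factors have higher rank. We show that, for an $a$-ergodic measure $\nu$ with entropy above an explicit threshold, $\nu$-almost every point is equidistributed under $b$. We also show that the translates $b^n\nu$ converge to Haar measure without averaging. For split groups it suffices that the leafwise measures of $\nu$ along the root groups have no atoms.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $T$ and $S$ be commuting maps of a space $X$ which preserve a natural probability measure $m$. Call a point $x$ \textit{equidistributed} under $S$ if the measures $\frac1N\sum_{n=1}^N\delta_{S^nx}$ converge to $m$. When $T$ and $S$ are unrelated, one expects points that are special for $T$ to be typical for $S$. The model result is Host's theorem \cite{Host}: if $\nu$ is an ergodic $\times2$-invariant measure of positive entropy on the circle, then $\nu$-almost every point is equidistributed under $\times3$. This contains Rudolph's measure rigidity theorem, as well as the convergence of the averages of $(\times 3)^n\nu$ proved by Johnson and Rudolph \cite{JR}. See \cite{HS,Ho1} for general bases, and \cite{Ho2} for a density statement in zero entropy.

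For Cartan actions on homogeneous spaces, measure rigidity at high entropy is due to Einsiedler and Katok \cite{EK1,EK2}. From it, Bergelson, Einsiedler and Tseng \cite{BET} deduced a weak form of Host's theorem on compact quotients: almost every point of an ergodic measure of nearly maximal entropy for one element has a \textit{dense} orbit under an independent element. They suggested that compactness might be unnecessary, and they expected the averages of the translated measures to converge along the full sequence. Their argument, like those in \cite{EFS,Shi}, averages the whole measure in order to make it jointly invariant. This does not apply to a single orbit, whose limit measures are invariant under only one of the two maps. In this paper we prove the pointwise theorem in the setting of \cite{BET}, for arbitrary lattices.

Let $G$ be a connected semisimple real Lie group with finite center, all of whose simple factors have $\RR$-rank at least two. Let $\Gamma$ be a lattice in $G$, and let $m$ be the Haar probability measure on $X=G/\Gamma$. Let $A$ be a maximal connected $\RR$-diagonalizable subgroup, with restricted root system $\Phi$. For $\alpha\in\Phi$ and $g\in A$ we write $\alpha(g)$ for $\alpha(\log g)$. Throughout, $a\in A$ is an element such that $\log a$ has nonzero projection to every simple factor of $\g=\Lie G$. We put
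\[
\Phi_a=\{\alpha\in\Phi:\alpha(a)\ne0\},\qquad \ell(a)=\min_{\alpha\in\Phi_a}|\alpha(a)|.
\]
An element $b\in A$ is \textit{independent} of $a$ if, in every simple factor, the projections of $\log a$ and $\log b$ are linearly independent. A sequence $g_n\in A$ \textit{leaves the axis of $a$} if, in every simple factor, the distance from the projection of $\log g_n$ to the line spanned by the projection of $\log a$ tends to infinity.

We prove the following two theorems.

\begin{theo}\label{thmHost}
Let $\nu$ be an $a$-invariant ergodic probability measure on $X$ with
\begin{equation}\label{eqnEntropy}
h_\nu(a)>h_m(a)-\ell(a).
\end{equation}
Let $b\in A$ be independent of $a$. Then for $\nu$-almost every $x$,
\[
\frac1N\sum_{n=1}^N\delta_{b^nx}\longrightarrow m .
\]
\end{theo}

\begin{theo}\label{thmTranslates}
Let $\nu$ be as in Theorem~\ref{thmHost}. If $g_n\in A$ leaves the axis of $a$, then $g_n\nu\to m$. In particular, $b^n\nu\to m$ for every $b$ independent of $a$.
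\end{theo}

Neither $a$ nor $b$ has to be regular, and both theorems include the assertion that no mass escapes.

Entropy enters the proofs only through a qualitative property. For $\alpha\in\Phi$, let $U_\alpha$ be the unipotent group whose Lie algebra is the sum of the root spaces of the positive multiples of $\alpha$. A \textit{subvariety} of a unipotent group is a real algebraic subset in exponential coordinates. We call an $a$-invariant probability measure \textit{nondegenerate} if, for every $\alpha\in\Phi_a$, almost all of its leafwise measures along $U_\alpha$ vanish on every proper subvariety. When $G$ is split, this just says that these leafwise measures have no atoms.

\begin{theo}\label{thmMain}
The conclusions of Theorems~\ref{thmHost} and~\ref{thmTranslates} hold for every nondegenerate $a$-invariant probability measure $\nu$.
\end{theo}

\begin{coro}\label{coroDim}
Let $\Gamma$ be cocompact, and let $b_1,b_2,\ldots\in A$ each be independent of $a$. Then the points that have nondense orbit under $a$ and are equidistributed under every $b_k$ form a set of full Hausdorff dimension.
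\end{coro}

\begin{rems}
Applied to a measure that is also $b$-invariant, Theorem~\ref{thmMain} gives $\nu=m$. So it stands to the high entropy theorem of \cite{EK1,EK2} as Host's theorem stands to Rudolph's.

The inequality \eqref{eqnEntropy} cannot be weakened in general. Take $G=\SL_3(\RR)$ and $a=\operatorname{diag}(e,e,e^{-2})$, so that \eqref{eqnEntropy} reads $h_\nu(a)>3$. For the cocompact lattices of Rees (see \cite{EK1}), the group generated by $A$ and the copy of $\SL_2(\RR)$ in the first and third coordinates has a compact orbit. This orbit is $A$-invariant and carries $a$-ergodic measures of entropy $3$.

We do not reach all measures of positive entropy on $\SL_n(\RR)/\SL_n(\mathbb Z)$, which would be the counterpart of \cite{EKL}. We also do not treat groups with rank one factors.

Two ideas in the proof come from earlier work. Producing invariance from the commutator of two root groups is the high entropy method of Einsiedler and Katok. Comparing an orbit with conditional measures through a law of large numbers, and reading these measures along the orbit of the other map, is due to Hochman and Shmerkin \cite{HS} (see also \cite{Ho1}). What is new is a way to run the commutator argument without joint invariance, and so without the product structure of leafwise measures.
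\end{rems}

\subsection{Organization of this paper}
Put $t_\alpha=\alpha(b)/\alpha(a)$. The leafwise measure along $U_\alpha$ that is seen at $b^nx$ is determined by the point $a^{nt_\alpha}x$. We therefore follow the triples
\[
(b^nx,\ a^{nt_\alpha}x,\ a^{nt_\beta}x).
\]
For a suitable pair of roots, a bounded move of $b^nx$ along $U_\alpha$ is invisible in the third coordinate, and a bounded move along $U_\beta$ is invisible in the second. In the limit, the commutator of two such moves acts on the first coordinate alone, and this gives unipotent invariance.

Section~\ref{secResampling} defines the moves. Section~\ref{secHaar} carries out the commutator argument and identifies the limit by Ratner's theorem. Section~\ref{secEquidist} proves Theorem~\ref{thmMain}. Section~\ref{secEntropy} shows that \eqref{eqnEntropy} implies nondegeneracy, and deduces the remaining results.

\section{Resampling along root groups}\label{secResampling}

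We write $|g|$ for the distance from $g$ to the identity in a right-invariant Riemannian metric, and $a^t=\exp(t\log a)$. If $\rho$ is a measure on a group, $\rho v$ denotes its image under right translation by $v$.

\subsection{Leafwise measures}\label{subsecLeafwise}
Let $\nu$ be an $a$-invariant probability measure. Let $U$ be a connected unipotent subgroup which is normalized by $a$ and is either expanded or contracted by it. By Poincar\'e recurrence, $u\mapsto ux$ is injective on $U$ for almost every $x$. The leafwise measures $\nu_x^U$ form a measurable family of locally finite measures on $U$, defined up to scalars for $x$ in a conull Borel set $X_0$. We use the following properties; see \cite[\S\S6--7]{EL}.
\begin{enumerate}[(L1)]
\item If $x\in X_0$, the identity lies in the support of $\nu^U_x$. If $v\in U$ and also $vx\in X_0$, then $\nu^U_x$ is proportional to $\nu^U_{vx}v$.
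\item If $B$ is $\nu$-null, then $\nu_x^U\{u:ux\in B\}=0$ for almost every $x$.
\item Given a compact set $\Omega\subset U$, almost all of $X$ is covered by countably many Borel sets $C$ of the following kind. Some Borel set containing $C$ has a measurable partition into bounded pieces of $U$-orbits, and the piece through each $x\in C$ contains $\Omega x$. The conditional measure of $\nu$ on the piece through $x$ is almost surely the normalized restriction of the image of $\nu_x^U$ under $u\mapsto ux$.
\item The leafwise measures of $\nu$ agree almost everywhere with those of its ergodic components.
\end{enumerate}

\subsection{Reduction to flows}
Suppose that $\nu$ is nondegenerate. By (L4), so is $\bar\nu=\int_0^1a^s\nu\,ds$. It suffices to prove Theorem~\ref{thmMain} for $\bar\nu$. Indeed, the set of points equidistributed under $b$ is $A$-invariant, so if it is conull for $\bar\nu$ then it is conull for $\nu$. Next, suppose that $g_n\bar\nu\to m$, and let $\mu$ be a limit of $g_n\nu$. Then $\mu$ is $a$-invariant and $\int_0^1a^s\mu\,ds=m$. Since $m$ is $a$-ergodic by Moore's theorem, $\mu=m$.

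Until the end of Section~\ref{secEquidist} we therefore assume that $\nu$ is nondegenerate and invariant under all $a^t$. We write $\nu_x^\alpha$ for its leafwise measures along $U_\alpha$. We choose one set $X_0$ that serves for all $\alpha\in\Phi_a$, and on which all the $\nu_x^\alpha$ vanish on proper subvarieties.

\subsection{The resampling kernel}
Fix $\alpha\in\Phi_a$ and a smooth, compactly supported probability density $\varphi$ on $U_\alpha$. For a locally finite measure $\rho$ on $U_\alpha$ and $z\in U_\alpha$, put
\[
c_\rho(z)=\int\varphi(zu^{-1})\,d\rho(u),\qquad
d\pi_{\rho,z}(u)=\frac{\varphi(zu^{-1})}{c_\rho(z)}\,d\rho(u),
\]
the latter when $c_\rho(z)>0$. For $x\in X_0$, define
\[
\kappa^\alpha_x=\int\varphi(z)\,\pi_{\nu_x^\alpha,z}\,dz .
\]
This makes sense by (L1). In words, we choose a random window around $x$ in its leaf and resample the point inside that window. The probability measures $\kappa_x^\alpha$ are supported in a fixed symmetric compact set $\Omega\subset U_\alpha$. They are absolutely continuous with respect to $\nu_x^\alpha$, so they vanish on proper subvarieties.

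\begin{lemm}\label{lemmKernel}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The measure $d\nu(x)\,d\kappa^\alpha_x(u)$ is invariant under $(x,u)\mapsto(ux,u^{-1})$.
\item If $v\in U_\alpha$ and $x,vx\in X_0$, then $\|\kappa^\alpha_{vx}v-\kappa^\alpha_x\|\ll|v|$ in total variation.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x,vx\in X_0$ and $\rho=\nu_x^\alpha$. By (L1) and unimodularity,
\[
\kappa^\alpha_{vx}v=\int\varphi(zv^{-1})\,\pi_{\rho,z}\,dz .
\]
This gives (ii), since $\varphi$ is smooth. It also shows that the transition from $vx$ to $v'x$ has density
\[
\int\frac{\varphi(zv^{-1})\,\varphi(zv'^{-1})}{c_\rho(z)}\,dz
\]
with respect to $d\rho(v')$. This density is symmetric in $v$ and $v'$. Disintegrating as in (L3), we obtain (i) for test functions supported on $C\times U_\alpha$, and hence for all test functions.
\end{proof}

\subsection{A compactification}\label{subsecCompact}
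Let $X^+=X\cup\{\infty\}$ be the one-point compactification. Let $\operatorname{Sub}(G)$ be the compact space of closed subgroups of $G$ with the Chabauty topology. We let $\Xb$ be the closure of
\[
\{(x,\Stab_G(x)):x\in X\}\subset X^+\times\operatorname{Sub}(G).
\]
It is a compact metrizable $G$-space which contains $X$ as an open subset. Its other points have the form $(\infty,H)$.

For such a point, $\Lie H$ is nonzero and nilpotent. Indeed, if $x_n\to\infty$, then $\Stab_G(x_n)$ contains nontrivial elements tending to the identity \cite[Theorem~1.12]{Rag}, and their powers accumulate on a one-parameter subgroup. Nilpotence follows from the Zassenhaus lemma \cite[Theorem~8.16]{Rag}, which says that the elements of a discrete subgroup lying in a certain fixed identity neighborhood are contained in a connected nilpotent subgroup. In particular, $\Lie H$ is not an ideal of $\g$.

\subsection{Balanced measures}
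Let $W$ be a compact metric space, possibly a point. Let $\lambda$ be a probability measure on $\Xb\times X^+\times W$ whose second marginal is concentrated on $X_0$. Write $\lambda\otimes\kappa^\alpha$ for the measure $d\lambda(y,x,w)\,d\kappa_x^\alpha(u)$. We call $\lambda$ \textit{$\alpha$-balanced} if $\lambda\otimes\kappa^\alpha$ is invariant under the involution
\[
\iota(y,x,w,u)=(uy,ux,w,u^{-1}).
\]
When we translate a measure on a product $\Xb\times W$ by an element of $G$, the element acts on $\Xb$ only.

\begin{lemm}\label{lemmFibers}
Let $\lambda$ be $\alpha$-balanced. Let $\sigma$ be its second marginal, and let $\lambda_x$ be its conditional measures on $\Xb\times W$. If $(x,u)$ has law $\sigma\otimes\kappa^\alpha$, then $ux$ has law $\sigma$, and almost surely $\lambda_{ux}=u\lambda_x$.
\end{lemm}

\begin{proof}
The projection of $\lambda\otimes\kappa^\alpha$ to the variables $(x,u)$ is $\sigma\otimes\kappa^\alpha$, which is therefore invariant under $(x,u)\mapsto(ux,u^{-1})$. The conditional measure over $(x,u)$ is $\lambda_x$. Now use uniqueness of disintegration.
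\end{proof}

\begin{lemm}\label{lemmReturns}
Let $\mu$ be the first marginal of an $\alpha$-balanced measure $\lambda$ on $\Xb\times X^+$, and let $B\subset\Xb$ be Borel. For $\mu$-almost every $y\in B$, the set $\{u\in U_\alpha:uy\in B\}$ is not contained in a countable union of proper subvarieties.
\end{lemm}

\begin{proof}
The Markov operator $Pf(y,x)=\int f(uy,ux)\,d\kappa_x^\alpha(u)$ is self-adjoint on $L^2(\lambda)$. Let $B'$ be the set of points of $B\times X^+$ at which $P^21_{B\times X^+}$ vanishes. Then
\[
\|P1_{B'}\|^2=\langle P^21_{B'},1_{B'}\rangle=0,
\]
so $\lambda(B')=0$. Thus from almost every point of $B\times X^+$, the chain returns to this set in two steps with positive probability. The law of the total displacement in two steps vanishes on proper subvarieties, because the conditional law of the second step does.
\end{proof}

By Lusin's theorem, we may fix increasing compact sets $K_j\subset X_0$, with $\nu(K_j)\to1$, on which all the maps $x\mapsto\kappa_x^\alpha$ are weak-$*$ continuous.

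\begin{lemm}\label{lemmLimits}
Let $\lambda_n\to\lambda$ be probability measures on $\Xb\times X^+\times W$. Suppose that the second marginals $\sigma_n$ are concentrated on $X_0$, and that $\liminf_n\sigma_n(K_j)\to1$ as $j\to\infty$. Then the second marginal of $\lambda$ is concentrated on $X_0$, and $\lambda_n\otimes\kappa^\alpha\to\lambda\otimes\kappa^\alpha$.
\end{lemm}

\begin{proof}
The set $\{x\in K_j\}$ is closed, so its $\lambda$-measure is at least $\liminf_n\sigma_n(K_j)$. For continuous $F$, the bounded function $\int F(y,x,w,u)\,d\kappa_x^\alpha(u)$ is continuous on this set. Extend it continuously with the same bound. Then let $n\to\infty$, and finally $j\to\infty$.
\end{proof}

\section{Commutators give Haar measure}\label{secHaar}

\subsection{A pair of roots}
For $\alpha\in\Phi_a$ and $g\in A$, put
\[
t_\alpha(g)=\alpha(g)/\alpha(a).
\]
Then $g$ and $a^{t_\alpha(g)}$ induce the same automorphism of $U_\alpha$.

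\begin{lemm}\label{lemmPair}
Let $b\in A$, and let $\g'$ be a simple factor of $\g$ in which the projections of $\log a$ and $\log b$ are linearly independent. Then $\g'$ has roots $\alpha,\beta\in\Phi_a$ such that $U_\alpha$ and $U_\beta$ do not commute, and
\begin{equation}\label{eqnPair}
\alpha(a)\bigl(t_\alpha(b)-t_\beta(b)\bigr)>0,\qquad
\beta(a)\bigl(t_\beta(b)-t_\alpha(b)\bigr)>0 .
\end{equation}
\end{lemm}

\begin{proof}
Let $\fu_t^\pm$ be the sum of the root spaces of $\g'$ with $\pm\alpha(a)>0$ and $t_\alpha(b)=t$. If the lemma fails, then $[\fu_t^+,\fu_s^-]=0$ whenever $t>s$. Let $\theta$ be a Cartan involution acting as $-1$ on $\Lie A$. It exchanges $\fu_t^+$ and $\fu_t^-$, so in fact $[\fu_t^+,\fu_s^-]=0$ whenever $t\ne s$.

Let $v\in\fu_t^+$ and $v'\in\fu_s^+$ be root vectors with $t\ne s$. Then $w=[v,v']$ lies in $\fu_r^+$ for some $r$ strictly between $s$ and $t$. For the Killing form we get
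\[
B(w,\theta w)=B(v,[v',\theta w])=0,
\]
so $w=0$. Applying $\theta$, we also have $[\fu_t^-,\fu_s^-]=0$.

Hence the subalgebras generated by $\fu_t^+\cup\fu_t^-$ commute for different $t$. The subalgebra generated by all expanded and contracted root spaces is an ideal, so together they generate $\g'$. Each of them is therefore an ideal, and only one value of $t$ occurs. Then $\log b-t\log a$ centralizes $\g'$, contrary to the hypothesis.
\end{proof}

For such a pair, choose $s$ strictly between $t_\alpha(b)$ and $t_\beta(b)$. Both roots are positive on $ba^{-s}$. So $U_\alpha$ and $U_\beta$ lie in a common unipotent subgroup $N$ of the given factor. Let $N_{\alpha\beta}$ be the smallest closed connected subgroup of $N$ containing all the commutators $u^{-1}v^{-1}uv$ with $u\in U_\alpha$ and $v\in U_\beta$. It is nontrivial, and it does not depend on the order of the pair.

\subsection{Unipotent invariance}
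In this subsection, $\alpha,\beta$ is a pair as in Lemma~\ref{lemmPair}.

\begin{lemm}\label{lemmCommutator}
Let $\lambda$ be a $\beta$-balanced measure on $\Xb\times X^+$. Let $\rho$ be a probability measure on $U_\alpha$ which vanishes on proper subvarieties. If $u\lambda$ is $\beta$-balanced for $\rho$-almost every $u$, then the first marginal of $\lambda$ is $N_{\alpha\beta}$-invariant.
\end{lemm}

\begin{proof}
The measures $\lambda$ and $u\lambda$ have the same second marginal $\sigma$, and their conditional measures are $\lambda_x$ and $u\lambda_x$. Apply Lemma~\ref{lemmFibers} to both, and use Fubini's theorem. For $\sigma$-almost every $x$ and $\rho\times\kappa_x^\beta$-almost every $(u,v)$, we obtain
\[
uv\lambda_x=u\lambda_{vx}=vu\lambda_x .
\]

Fix such an $x$, and let $H$ be the stabilizer of $\lambda_x$ in $N$. The polynomial map $c(u,v)=u^{-1}v^{-1}uv$ takes values in $H$ almost surely. The closed group $H$ has countably many components, and each is a subvariety of $N$. The preimage under $c$ of some component is thus a subvariety of $U_\alpha\times U_\beta$ of positive measure. But $\rho\times\kappa_x^\beta$ vanishes on proper subvarieties, so this preimage is everything. Since $c(e,e)=e$, the component is the identity component. Hence $N_{\alpha\beta}\subset H$, and we integrate over $x$.
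\end{proof}

We call a measure on $\Xb\times X^+\times X^+$ \textit{$(\alpha,\beta)$-balanced} if it is $\alpha$-balanced and becomes $\beta$-balanced when the last two coordinates are exchanged.

\begin{coro}\label{coroCommutator}
The first marginal of an $(\alpha,\beta)$-balanced measure $\lambda$ is $N_{\alpha\beta}$-invariant.
\end{coro}

\begin{proof}
Disintegrate $\lambda$ over its second coordinate $x$. The involution for $\beta$ fixes $x$, so almost every $\lambda_x$ is $\beta$-balanced. By Lemma~\ref{lemmFibers}, for almost every $x$ the measure $u\lambda_x=\lambda_{ux}$ is also $\beta$-balanced for $\kappa_x^\alpha$-almost every $u$. Apply Lemma~\ref{lemmCommutator} to $\lambda_x$, and integrate.
\end{proof}

\subsection{Identifying the limit}
We use the following results of Ratner \cite{Ra}.

\begin{theo}[Ratner]\label{thmRatner}
There is a countable family $\mathcal H$ of closed connected subgroups of $G$, invariant under conjugation by $\Gamma$, with the following property. Let $V$ be a one-parameter unipotent subgroup. Then every $V$-invariant ergodic probability measure on $X$ is the homogeneous measure on a closed orbit $gL\Gamma/\Gamma$, where $L\in\mathcal H$ and $V\subset gLg^{-1}$.
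\end{theo}

The next proposition excludes intermediate orbits and escape of mass at the same time. It uses a minimal subvariety, in the manner of Furstenberg's proof of the Borel density theorem \cite{Fu}.

\begin{prop}\label{propHaar}
Let $\cM$ be a set of probability measures on $\Xb$. Let $\Phi_a=\Phi'\sqcup\Phi''$, where $\Phi'$ contains a root of every simple factor. Assume that every $\mu\in\cM$ has the following properties.
\begin{enumerate}[\rm(i)]
\item In every simple factor, some nontrivial connected unipotent subgroup preserves $\mu$.
\item For $\alpha\in\Phi'$, $\mu$ is the first marginal of an $\alpha$-balanced measure on $\Xb\times X^+$.
\item For $\alpha\in\Phi''$, the set $\{u\in U_\alpha:u\mu\in\cM\}$ is Zariski dense.
\end{enumerate}
Then every $\mu\in\cM$ equals $m$.
\end{prop}

\begin{proof}
Let $\Gr$ be the variety of all linear subspaces of $\g$. To each $y\in\Xb$ we attach a countable set $\cL(y)\subset\Gr$. For $y=g\Gamma$, it consists of those subalgebras $\Ad(g)\Lie L$, $L\in\mathcal H$, that are not ideals. For $y=(\infty,H)$, it consists of $\Lie H$. No $\cL(y)$ contains an ideal, and $\cL(gy)=\Ad(g)\cL(y)$.

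Say that $\mu$ \textit{charges} a Zariski closed set $Z\subset\Gr$ if the Borel set
\[
B_Z=\{y:\cL(y)\cap Z\ne\emptyset\}
\]
has positive $\mu$-measure. By Noetherianity, every charged set contains a minimal charged set. We claim that if $\mu\in\cM$, then every minimal set $Z$ charged by $\mu$ is $G$-invariant.

First let $\alpha\in\Phi'$. The set $\{u\in U_\alpha:uy\in B_Z\}$ is the union, over $\fl\in\cL(y)$, of the subvarieties $\{u:\Ad(u)\fl\in Z\}$. By Lemma~\ref{lemmReturns}, for almost every $y\in B_Z$ one of them is all of $U_\alpha$. So $\mu$ charges the Zariski closed subset $\{\fl:\Ad(U_\alpha)\fl\subset Z\}$ of $Z$. By minimality, $Z$ is $U_\alpha$-invariant.

Now let $\fs$ be the intersection of the subalgebras $\Lie\Stab_G(Z)$, over all $\mu\in\cM$ and all minimal $Z$ charged by $\mu$. We have shown that $\fs\supset\Lie U_\alpha$ for $\alpha\in\Phi'$. Let $\alpha\in\Phi''$. If $Z$ is minimal for $\mu$, then $\Ad(u)Z$ is minimal for $u\mu$. By (iii), the inclusion
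\[
\Ad(u^{-1})\fs\subset\Lie\Stab_G(Z)
\]
holds for a Zariski dense set of $u\in U_\alpha$, and hence for all of them. So $U_\alpha$ normalizes $\fs$. The groups $U_\alpha$ with $\alpha\in\Phi_a$ generate $G$, so $\fs$ is an ideal. It meets every simple factor, so $\fs=\g$. This proves the claim.

Suppose that $\mu\in\cM$ and $\mu\ne m$. By (i), $\mu$ is invariant under a one-parameter unipotent subgroup $V$ whose Lie algebra lies in no proper ideal. Let $Z_0\subset\Gr$ be the set of fixed points of $V$. We check that $\mu$ charges $Z_0$.

If $\mu(\Xb\setminus X)>0$, push the restriction of $\mu$ to $\Xb\setminus X$ forward by $(\infty,H)\mapsto\Lie H$. The result is a finite $V$-invariant measure on $\Gr$. It is carried by $Z_0$, because recurrent points of a unipotent flow on $\Gr$ are fixed. If instead $\mu(X)=1$, then by Theorem~\ref{thmRatner} a positive proportion of the ergodic components of $\mu$ live on orbits $gL\Gamma/\Gamma$ with $L\ne G$. The subalgebra $\Ad(g)\Lie L$ is proper and contains $\Lie V$. So it is not an ideal, and it belongs to $\cL(y)\cap Z_0$ for every $y$ in the orbit.

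Finally, let $Z\subset Z_0$ be a minimal charged set. By the claim, every point of $Z$ is fixed by all conjugates of $V$, and these generate $G$. So $Z$ consists of ideals, and $B_Z$ is empty. This is a contradiction.
\end{proof}

\section{Equidistribution of $\nu$ under $b$}\label{secEquidist}

In this section we prove Theorem~\ref{thmMain}, by showing that the relevant limit measures are balanced.

\subsection{The defect of balance}
Let $\alpha,\beta\in\Phi_a$ and $g\in A$. Put
\[
Y_g(x)=\bigl(gx,\ a^{t_\alpha(g)}x,\ a^{t_\beta(g)}x\bigr),\qquad
r(g)=\alpha(a)\bigl(t_\alpha(g)-t_\beta(g)\bigr),
\]
and assume that $r(g)\ge0$. For $u\in U_\alpha$, write $u_g=g^{-1}ug=a^{-t_\alpha(g)}ua^{t_\alpha(g)}$. For $u$ in a bounded set we have
\begin{equation}\label{eqnMove}
Y_g(u_gx)=(u,u,u')\,Y_g(x),\qquad |u'|\ll e^{-r(g)/2}|u|,
\end{equation}
where $u'$ is the conjugate of $u$ by $a^{t_\beta(g)-t_\alpha(g)}$.

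Let $F$ be a continuous, compactly supported function on $\Xb\times X^+\times X^+\times U_\alpha$. Assume that $F$ is Lipschitz with respect to the action of $G^3$ on the first three variables, and Lipschitz in the last variable. By convolution, such functions are dense, and we fix a countable dense family of them. Implied constants below may depend on $F$. Define
\[
D_g(x)=\int\Bigl(F\bigl(Y_g(x),u\bigr)-F\bigl(Y_g(u_gx),u^{-1}\bigr)\Bigr)\,d\kappa^\alpha_{a^{t_\alpha(g)}x}(u).
\]
By \eqref{eqnMove},
\begin{equation}\label{eqnDefect}
\int(F-F\circ\iota)\,d\bigl(\delta_{Y_g(x)}\otimes\kappa^\alpha\bigr)=D_g(x)+O(e^{-r(g)/2}).
\end{equation}
Since $\nu$ is invariant under $a^{t_\alpha(g)}$, Lemma~\ref{lemmKernel}(i) gives, for bounded measurable $f$,
\begin{equation}\label{eqnAdjoint}
\int fD_g\,d\nu=\iint\bigl(f(x)-f(u_gx)\bigr)F\bigl(Y_g(x),u\bigr)\,d\kappa^\alpha_{a^{t_\alpha(g)}x}(u)\,d\nu(x).
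\end{equation}
In particular, $\int D_g\,d\nu=0$.

We also need the \textit{one-root version} of this discussion, in which the third coordinate is deleted. It involves no root $\beta$ and no condition on $r(g)$, and \eqref{eqnDefect} holds without an error term.

\subsection{Proof of Theorem~\ref{thmMain} for translates}
Let $g_n$ leave the axis of $a$. It suffices to show that any subsequential limit $\mu$ of $g_n\nu$ on $\Xb$ equals $m$. We pass to further subsequences freely.

Let $\alpha\in\Phi_a$. The images of $\nu$ under $x\mapsto(g_nx,a^{t_\alpha(g_n)}x)$ all have second marginal $\nu$. By Lemma~\ref{lemmLimits} and the one-root versions of \eqref{eqnDefect} and \eqref{eqnAdjoint}, any limit of them is $\alpha$-balanced. Its first marginal is $\mu$.

Now fix a simple factor. In it, write the projection of $\log g_n$ as a multiple of the projection of $\log a$ plus $R_nw_n$. Here $w_n$ is a unit vector orthogonal to the projection of $\log a$, and $R_n\to\infty$. We may assume that $w_n\to w$. Let $\alpha,\beta$ be given by Lemma~\ref{lemmPair} for $b=\exp w$. By \eqref{eqnPair} we have $r(g_n)\to\infty$, and the same holds with $\alpha$ and $\beta$ exchanged. As before, any limit of $(Y_{g_n})_*\nu$ is then $(\alpha,\beta)$-balanced. By Corollary~\ref{coroCommutator}, $\mu$ is $N_{\alpha\beta}$-invariant.

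Proposition~\ref{propHaar}, with $\cM=\{\mu\}$ and $\Phi'=\Phi_a$, gives $\mu=m$.\qed

\subsection{A law of large numbers}
Now fix $b$ independent of $a$. Write $t_\alpha=t_\alpha(b)$, $Y_n=Y_{b^n}$ and $D_n=D_{b^n}$.

\begin{prop}\label{propLLN}
Let $\alpha,\beta\in\Phi_a$ satisfy $\alpha(b)\ne0$ and $r(b)>0$. Then for $\nu$-almost every $x$, every limit of $\frac1N\sum_{n=1}^N\delta_{Y_n(x)}$ is $\alpha$-balanced. The one-root version holds for every $\alpha\in\Phi_a$ with $\alpha(b)\ne0$.
\end{prop}

\begin{proof}
We first show that $D_n$ is Lipschitz along $U_\alpha$ at its own scale. Let $v\in U_\alpha$, and put $v'=b^nvb^{-n}$ and $x'=a^{nt_\alpha}x$. Assume that $x',v'x'\in X_0$. After a right translation of the variable of integration,
\[
D_n(vx)=\int\Bigl(F\bigl(Y_n(vx),uv'^{-1}\bigr)-F\bigl(Y_n(u_{b^n}x),v'u^{-1}\bigr)\Bigr)\,d\bigl(\kappa^\alpha_{v'x'}v'\bigr)(u).
\]
By \eqref{eqnMove}, the integrand is within $O(|v'|)$ of the one defining $D_n(x)$. By Lemma~\ref{lemmKernel}(ii), the measure is within $O(|v'|)$ of $\kappa^\alpha_{x'}$. Therefore
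\begin{equation}\label{eqnLipschitz}
|D_n(vx)-D_n(x)|\ll|b^nvb^{-n}| .
\end{equation}

Take two distinct indices, and name them $n$ and $k$ so that $(k-n)\alpha(b)>0$. Apply \eqref{eqnAdjoint} with $g=b^k$ and $f=D_n$. There both $x$ and $u_gx$ have law $\nu$, so \eqref{eqnLipschitz} applies almost surely with $v=b^{-k}ub^k$. We obtain
\[
\Bigl|\int D_nD_k\,d\nu\Bigr|\ll\sup_{u\in\Omega}|b^{n-k}ub^{k-n}|\ll e^{-|\alpha(b)||k-n|/2}.
\]
Hence $\frac1N\sum_{n\le N}D_n$ has second moment $O(1/N)$. By the Borel--Cantelli lemma it tends to zero almost surely along the squares. Since the $D_n$ are uniformly bounded, it does so along all $N$. This holds simultaneously for our countable family of functions $F$.

By the ergodic theorem for $a^{t_\alpha}$, the frequency of visits of $a^{nt_\alpha}x$ to $K_j$ exists almost surely. It increases with $j$ and has mean $\nu(K_j)$, so it tends to one almost surely. Thus Lemma~\ref{lemmLimits} applies to the empirical measures. Averaging \eqref{eqnDefect} over $g=b^n$ now proves the proposition. The one-root version has the same proof.
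\end{proof}

\subsection{Proof of Theorem~\ref{thmMain} for orbits}
Let $\Phi'=\{\alpha\in\Phi_a:\alpha(b)\ne0\}$ and $\Phi''=\Phi_a\setminus\Phi'$. In each simple factor, choose a pair $\alpha,\beta$ by Lemma~\ref{lemmPair}. Since $t_\alpha\ne t_\beta$, at least one of the two roots lies in $\Phi'$. Condition \eqref{eqnPair} is symmetric, so we may assume that $\beta\in\Phi'$.

Let $X_1\subset X_0$ be a conull Borel set on which all instances of Proposition~\ref{propLLN} hold. We may also arrange that, for $x\in X_1$ and $\alpha\in\Phi_a$,
\begin{equation}\label{eqnClosed}
ux\in X_1\quad\text{for $\kappa_x^\alpha$-almost every }u.
\end{equation}
Indeed, by Lemma~\ref{lemmKernel}(i) the points violating \eqref{eqnClosed} form a null set. Remove them, repeat, and intersect the resulting sequence of sets.

Let $\cM$ be the set of all subsequential limits on $\Xb$ of $\frac1N\sum_{n\le N}\delta_{b^nx}$, for all $x\in X_1$. We verify the hypotheses of Proposition~\ref{propHaar}. Let $\mu\in\cM$ come from the point $x$ along a certain subsequence. All limits below are taken along further subsequences of it.

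Property (ii) is the one-root version of Proposition~\ref{propLLN}. If $\alpha\in\Phi''$, then $U_\alpha$ commutes with $b$, so $u\mu$ is a limit measure for the point $ux$. Thus (iii) follows from \eqref{eqnClosed}.

For (i), consider the pair $\alpha,\beta$ chosen in a given factor. If $\alpha\in\Phi'$, then Proposition~\ref{propLLN} applies to the pair in both orders. So $\mu$ is the first marginal of an $(\alpha,\beta)$-balanced measure, and it is $N_{\alpha\beta}$-invariant by Corollary~\ref{coroCommutator}.

If $\alpha\in\Phi''$, let $\lambda$ be a limit of the empirical measures of $(b^nx,a^{nt_\beta}x)$. It is $\beta$-balanced. Here $t_\alpha=0$, so \eqref{eqnPair} gives $a^{nt_\beta}ua^{-nt_\beta}\to e$ for every $u\in U_\alpha$. The corresponding limit for the point $ux$ is therefore $u\lambda$. By \eqref{eqnClosed}, $u\lambda$ is $\beta$-balanced for $\kappa_x^\alpha$-almost every $u$. Lemma~\ref{lemmCommutator} shows that $\mu$ is $N_{\alpha\beta}$-invariant in this case too.

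Hence $\cM=\{m\}$, and every point of $X_1$ is equidistributed under $b$.\qed

\section{Nondegeneracy from entropy}\label{secEntropy}

In this section, $\nu$ is any $a$-invariant ergodic probability measure.

\begin{prop}\label{propEntropy}
If $\nu$ satisfies \eqref{eqnEntropy}, then $\nu$ is nondegenerate.
\end{prop}

\subsection{Entropy contributions}
Let $U^+$ be the full expanding horospherical subgroup of $a$. For a connected subgroup $U\subset U^+$ normalized by $a$, put $J(U)=\log\det(\Ad a|_{\Lie U})$. Then $J(U^+)=h_m(a)$. We use the following facts from \cite[\S7]{EL}.
\begin{enumerate}[(E1)]
\item For any bounded identity neighborhood $B\subset U$, the limit
\[
h(U)=\lim_{n\to\infty}-\tfrac1n\log\nu_x^U(a^{-n}Ba^n)
\]
exists almost surely. It is finite and does not depend on $x$ or $B$. Moreover, $h(U^+)=h_\nu(a)$.
\item There is a measurable partition $\xi$ such that $a^{-1}\xi$ refines $\xi$ and, almost surely, $\xi(x)$ is a bounded neighborhood of $x$ in $Ux$. For every such partition, $H_\nu(a^{-1}\xi\mid\xi)=h(U)$.
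\end{enumerate}

For a measure invariant under only one element, the entropy is not available as a sum of contributions of the root groups. The following inequality takes the place of such a formula. Its proof is in the spirit of Ledrappier and Young \cite{LY}.

\begin{lemm}\label{lemmTransverse}
For every $U$ as above, $h(U^+)-h(U)\le J(U^+)-J(U)$.
\end{lemm}

\begin{proof}
In a nilpotent Lie algebra, a proper subalgebra is strictly contained in its normalizer. So we can pass from $U$ to $U^+$ through connected subgroups normalized by $a$, each normal of codimension one in the next. It suffices to treat one step $U\lhd U'$. Let $a$ act on $U'/U\cong\RR$ by the factor $e^\chi$. We must show that $h(U')\le h(U)+\chi$.

Let $\xi$ be a partition for $U'$ as in (E2), and put $\eta(x)=\xi(x)\cap Ux$. Then $\eta$ is such a partition for $U$, and $a^{-1}\eta=a^{-1}\xi\vee\eta$. Hence
\[
h(U)=H_\nu(a^{-1}\xi\mid\eta).
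\]
On each atom $C$ of $\xi$, the projection to $U'/U$ gives a bounded real function $p_C$, defined up to an additive constant. Its level sets are the atoms of $\eta$. Write $H_C$ for entropy with respect to the conditional measure $\nu_C$. For $x\in C$ and $\varepsilon>0$, put
\[
\omega(x,\varepsilon)=\sup_{\cQ}H_C\bigl(a^{-1}\xi\mid p_C^{-1}\cQ\bigr),
\]
where $\cQ$ runs over the partitions of $\RR$ into half-open intervals of equal length at most $\varepsilon$.

As $\varepsilon\to0$, $\omega(x,\varepsilon)$ decreases to $H_C(a^{-1}\xi\mid\eta)$. Indeed, by martingale convergence this value is approximated by $H_C(a^{-1}\xi\mid p_C^{-1}\cQ_0)$, for some finite interval partition $\cQ_0$ whose endpoints carry no mass. And $H_C(p_C^{-1}\cQ_0\mid p_C^{-1}\cQ)\to0$ uniformly in $\cQ$ as $\varepsilon\to0$. By dominated convergence,
\begin{equation}\label{eqnOmega}
\int\omega(x,\varepsilon)\,d\nu(x)\to h(U).
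\end{equation}

Let $\cQ_n$ be a partition into intervals of length $e^{-\chi n}$. At most $O_C(e^{\chi n})$ of them meet $p_C(C)$. The map $a^k$ takes each atom of $a^{-k}\xi$ in $C$, with its conditional measure, to an atom of $\xi$. It takes $\cQ_n$ to a partition into intervals of length $e^{-\chi(n-k)}$. Conditioning first on $p_C^{-1}\cQ_n$ and using the chain rule, we get
\[
\frac1nH_C(a^{-n}\xi)\le\chi+O_C\Bigl(\frac1n\Bigr)+\frac1n\sum_{k=0}^{n-1}\int\omega\bigl(a^kx,e^{-\chi(n-k)}\bigr)\,d\nu_C(x).
\]
The left side is the conditional expectation, given $\xi$, of an ergodic average of the information function of $a^{-1}\xi$ given $\xi$. So it tends to $h(U')$ in $L^1$, and almost surely along a subsequence. The last term is nonnegative, and by \eqref{eqnOmega} its integral tends to $h(U)$. Fatou's lemma gives $h(U')-\chi\le h(U)$.
\end{proof}

\subsection{Proof of Proposition~\ref{propEntropy}}
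Let $\alpha\in\Phi_a$ and $U=U_\alpha$. Replacing $a$ by $a^{-1}$ changes neither side of \eqref{eqnEntropy}, so we may assume that $\alpha(a)>0$. By Lemma~\ref{lemmTransverse} and \eqref{eqnEntropy}, we can choose $h'$ with
\[
J(U)-\ell(a)<h'<h(U).
\]
Let $B\subset U$ be a bounded identity neighborhood, and put $B_n=a^{-n}Ba^n$. By (L1), (L2) and (E1), for almost every $x$ and $\nu_x^U$-almost every $u$ we have
\begin{equation}\label{eqnDecay}
\nu_x^U(B_n^{-1}B_nu)\le e^{-h'n}\quad\text{for all large }n.
\end{equation}

Fix such an $x$, and suppose that $\nu_x^U(Z)>0$ for a proper subvariety $Z$. Choose a bounded set $E\subset Z$ of positive measure on which \eqref{eqnDecay} holds uniformly. Take a maximal disjoint family of sets $B_nu$ with $u\in E$. The corresponding sets $B_n^{-1}B_nu$ cover $E$.

Each $B_nu$ has Haar measure $\asymp e^{-nJ(U)}$ and lies within distance $O(e^{-n\ell(a)})$ of $E$. The $\varepsilon$-neighborhood of a bounded part of a proper subvariety has volume $O(\varepsilon)$ \cite{Wo}. So the family has $O(e^{n(J(U)-\ell(a))})$ members, and
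\[
\nu_x^U(E)\ll e^{n(J(U)-\ell(a)-h')}\longrightarrow0 .
\]
This is a contradiction.\qed

\subsection{Proofs of Theorems~\ref{thmHost} and~\ref{thmTranslates}}
Combine Proposition~\ref{propEntropy} with Theorem~\ref{thmMain}.\qed

\subsection{Proof of Corollary~\ref{coroDim}}
Let $E$ be the Borel set of points that are equidistributed under every $b_k$. By Theorem~\ref{thmHost}, $E$ is conull for every $a$-ergodic measure whose entropy is close enough to $h_m(a)$. This is the only property of the set of points with dense orbit that is used in the dimension estimate of \cite[\S4.3]{BET}. That estimate therefore shows that the points of $E$ with nondense $a$-orbit have full Hausdorff dimension.\qed

\end{document}
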